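# Two theorems of Dykema without free entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dykema's results that the free group factors $L(F_n)$, $2\le n\le\infty$, do not have Popa's property C and contain no abelian subalgebra of finite multiplicity. Both follow, by counting matrix entries, from one inequality for a circular element.

## Introduction.

Voiculescu [19] used free entropy to show that the free group factors have no Cartan subalgebra, and Ge [5] adapted the method to exclude abelian subalgebras of multiplicity one. An abelian subalgebra $A$ of a II$_1$ factor $\mathcal M$ has *multiplicity at most $m$* if some $m$ vectors generate $L^2(\mathcal M)$ as a Hilbert $A$–$A$ bimodule. Dykema [3] excluded every finite multiplicity. He also excluded property C, a weakening of property $\Gamma$ due to Popa [12].

**Theorem** (Dykema). *For $2\le n\le\infty$, the factor $L(F_n)$ does not have property C and has no abelian subalgebra of finite multiplicity.*

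Related results and extensions were obtained by Ge and Popa [6], Ştefan [15], Hadwin and Shen [8], and Hayes [9], who excludes a property weaker than C. These works bound a microstates invariant (free entropy, free orbit dimension or 1-bounded entropy) from above, and compare the bound with its value for free generators.

The proof below uses no such invariant. We show that, however $L(F_n)$ is written as an algebra of $d\times d$ matrices, a circular element stays at distance at least $10^{-6}$ from every matrix whose entries span a space of dimension at most $d^2/4$. Property C and finite multiplicity each produce such matrices arbitrarily close to it.

Apart from standard facts about finite factors, we use only the Gaussian matrix model for a semicircular family. The entropy estimates of [3] are neither needed nor reproved. We also dispense with the calculus of entropy "in the presence of" other elements, the compression formula for free group factors, and the separate arguments for $n=\infty$. The recently announced isomorphism of the free group factors [11] is not used.

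Several ideas are borrowed. Weighing a net in the unitary group against the codimension of a subspace is Voiculescu's idea [19], and it underlies [5] and [3]. Passing to a small corner in §4 follows [3]. Counting nonzero matrix entries comes from Shen [14], and Dykema, Sinclair, Smith and White [4] bounded free entropy dimension by that count. Random embeddings into matrix ultraproducts appear in Hayes, Jekel, Nelson and Sinclair [10]. What this note contributes is Proposition 2.1, its direct proof, and the reduction of both assertions to it.

## §1. Notation and elementary lemmas.

Throughout, $2\le n\le\infty$ and $\epsilon=10^{-6}$. Subalgebras are unital von Neumann subalgebras.

*Norms.* The normalized trace of any finite factor, including $M_k=M_k(\mathbf C)$, is written $\tau$. We write $\|x\|$ for the operator norm and $\|x\|_2=\tau(x^*x)^{1/2}$. The symbol $\operatorname{dist}$ refers to $\|\cdot\|_2$.

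*Entries and Schmidt rank.* In a II$_1$ factor $\mathcal M$, any $d$ orthogonal projections of trace $1/d$ form the diagonal of a system of matrix units $(e_{ab})$. Such a system gives a decomposition $\mathcal M=M_d\otimes\mathcal N$ with $\mathcal N=e_{11}\mathcal Me_{11}$. A vector $\xi\in L^2(\mathcal M)$ then has $d^2$ *entries* $e_{1a}\xi e_{b1}\in L^2(\mathcal N)$. Its *Schmidt rank* $\operatorname{sr}(\xi)$ is the dimension of their complex linear span. Expanding the entries in a basis of this span writes $\xi$ as a sum of $\operatorname{sr}(\xi)$ elementary tensors.

*Random matrices.* The factor $L(F_n)$ is generated by a free family $(s_j)$ of $n$ standard semicircular elements [17]. For every $k$, let $(X_j(k))_j$ be $n$ independent self-adjoint $k\times k$ matrices, each with density proportional to $\exp(-\frac k2\operatorname{Tr}X^2)$. We use Voiculescu's asymptotic freeness theorem [18] in its almost sure form [1, Theorem 5.4.2], together with the usual norm bound (see [7]). They say that almost surely
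$$
\sup_k\|X_j(k)\|<\infty
\quad\text{and}\quad
\lim_{k\to\infty}\tau\big(P(X_1(k),X_2(k),\dots)\big)=\tau\big(P(s_1,s_2,\dots)\big)
\tag{1}
$$
for every $j$ and every noncommutative polynomial $P$. Put
$$
c=\frac{s_1+is_2}{\sqrt2},\qquad G_k=\frac{X_1(k)+iX_2(k)}{\sqrt2}.
$$
The density of $G_k$ is proportional to $\exp(-k^2\|G\|_2^2)$. So the coordinates of $kG_k$ in any orthonormal basis of $(M_k,\|\cdot\|_2)$ are independent complex Gaussians with density $\pi^{-1}e^{-|z|^2}$.

*Ultraproducts.* Fix a free ultrafilter $\omega$ on $\mathbf N$, and let $\mathcal Q=\prod_\omega M_k$ be the tracial ultraproduct. Then $M_d\otimes\mathcal Q=\prod_\omega(M_d\otimes M_k)$ is a II$_1$ factor, and each of its unitaries is represented by a sequence of unitary matrices.

The first lemma is the easy half of an estimate of Szarek [16].

**Lemma 1.1.** *The unitary group of $M_k$ has an $\epsilon$-net, for the operator norm, with at most $(7/\epsilon)^{k^2}$ elements.*

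*Proof.* The self-adjoint matrices form a real normed space of dimension $k^2$. In its closed ball of radius $\pi$, choose a maximal $\epsilon$-separated set. The open balls of radius $\epsilon/2$ about its points are disjoint and lie in the ball of radius $\pi+\epsilon/2$. Comparing volumes, it has at most $(1+2\pi/\epsilon)^{k^2}\le(7/\epsilon)^{k^2}$ points. Its image under $H\mapsto e^{iH}$ is the required net, because every unitary is $e^{iH}$ with $\|H\|\le\pi$, and $\|e^{iH}-e^{iK}\|\le\|H-K\|$. ∎

**Lemma 1.2.** *Let $L\subseteq M_k$ be a complex subspace of dimension at most $k^2/4$. The event*
$$
\|G_k\|_2\le2\quad\text{and}\quad \operatorname{dist}(UG_kU^*,L)<\epsilon\ \text{ for some unitary }U
$$
*has probability at most $2^{-k^2}$.*

*Proof.* Put $\delta=5\epsilon$. Moving $U$ by at most $\epsilon$ in operator norm moves $UG_kU^*$ by at most $2\epsilon\|G_k\|_2$ in $2$-norm. So on this event, $\operatorname{dist}(G_k,W^*LW)<\delta$ for some $W$ in the net of Lemma 1.1.

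For fixed $W$, the subspace $W^*LW$ has codimension $r\ge3k^2/4$. Hence $S=k^2\operatorname{dist}(G_k,W^*LW)^2$ is a sum of $r$ independent exponential variables of mean $1$. By Markov's inequality,
$$
\mathbf P(S<\delta^2k^2)\le e^{k^2}\,\mathbf E\,e^{-S/\delta^2}
=e^{k^2}(1+\delta^{-2})^{-r}\le(e\,\delta^{3/2})^{k^2}.
$$
Summing over the net gives the bound $(7e\,5^{3/2}\sqrt\epsilon\,)^{k^2}\le2^{-k^2}$. ∎

## §2. Circular elements and Schmidt rank.

**Proposition 2.1.** *For every decomposition $L(F_n)=M_d\otimes\mathcal N$ and every $\xi\in L^2(L(F_n))$,*
$$
\operatorname{sr}(\xi)\le d^2/4\quad\Longrightarrow\quad\|c-\xi\|_2\ge\epsilon .
$$

*Proof.* Write $\xi=\sum_{j=1}^ra_j\otimes y_j$ with $r\le d^2/4$, $a_j\in M_d$ and $y_j\in L^2(\mathcal N)$. By density we may assume $y_j\in\mathcal N$. The subspace
$$
L_k=\operatorname{span}\{a_1,\dots,a_r\}\otimes M_k\ \subseteq\ M_d\otimes M_k=M_{dk}
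$$
has dimension at most $(dk)^2/4$, and (1) gives $\|G_{dk}\|_2\to\|c\|_2=1$ almost surely. By Lemma 1.2 and the Borel–Cantelli lemma, we can fix an outcome for which (1) holds and, for all large $k$,
$$
\operatorname{dist}(UG_{dk}U^*,L_k)\ge\epsilon\quad\text{for every unitary }U\in M_{dk}.
\tag{2}
$$

By (1), the assignment $s_j\mapsto(X_j(dk))_k$ extends to a trace-preserving embedding
$$
\theta:L(F_n)\to M_d\otimes\mathcal Q .
$$
Any two unital systems of $d\times d$ matrix units in a finite factor are unitarily conjugate. So there is a unitary $u=(U_k)_k$ such that $u\theta(a\otimes1)u^*=a\otimes1$ for all $a\in M_d$. Each $u\theta(1\otimes y_j)u^*$ then commutes with $M_d\otimes1$, and hence is represented by a sequence $(1\otimes Y_{j,k})_k$. Therefore
$$
\|c-\xi\|_2=\|u\theta(c-\xi)u^*\|_2
=\lim_{k\to\omega}\Big\|U_kG_{dk}U_k^*-\sum_{j=1}^ra_j\otimes Y_{j,k}\Big\|_2 .
$$
The sum on the right belongs to $L_k$, so (2) shows that the limit is at least $\epsilon$. ∎

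## §3. Property C and Schmidt rank.

**Definition 3.1** ([12]; see [3, Definition 2.1]). A II$_1$ factor $\mathcal M$ has *property C* if, for each finite set $F\subseteq\mathcal M$ and each $\alpha>0$, one can find $y_1,\dots,y_m\in\mathcal M$ satisfying the following two conditions.

(a) Every $x\in F$ has $\operatorname{dist}(x,\operatorname{span}\{y_1,\dots,y_m\})<\alpha$.

(b) For each $\beta>0$ there are pairwise commuting abelian subalgebras $A_1,\dots,A_m$, all of whose minimal projections have trace at most $\beta$, with $\operatorname{dist}(y_j,A_j'\cap\mathcal M)<\beta$ for every $j$.

**Theorem 3.2.** *For $2\le n\le\infty$, property C fails for $\mathcal M=L(F_n)$.*

*Proof.* Suppose it holds. Taking $F=\{c\}$ and $\alpha=\epsilon/2$, we get $y_1,\dots,y_m$ and scalars $\lambda_j$ with $\|c-\sum_j\lambda_jy_j\|_2<\epsilon/2$. Apply (b) with $\beta$ so small that $m\beta\le1/4$ and $\beta\sum_j|\lambda_j|\le\epsilon/2$. This gives
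$$
z=z_1+\dots+z_m,\qquad z_j\in A_j'\cap\mathcal M,\qquad\|c-z\|_2<\epsilon .
$$
Each $A_j$ contains a finite partition of unity $(p_{j,l})_l$ into projections of trace at most $\beta$. All the $p_{j,l}$ commute. Let $q_1,\dots,q_t$ be the minimal projections of the algebra they generate.

Given $d$, choose $\lfloor d\tau(q_i)\rfloor$ orthogonal projections of trace $1/d$ under each $q_i$, and let $f$ be the sum of all the chosen projections. Since $\tau(1-f)\le t/d$, we can fix $d$ so large that $\|c-fzf\|_2<\epsilon$. Complete the chosen projections to the diagonal of a system of $d\times d$ matrix units $(e_{ab})$.

As $z_j$ commutes with every $p_{j,l}$, the $(a,b)$ entry of $fz_jf$ vanishes unless $e_{aa}$ and $e_{bb}$ lie under the same $p_{j,l}$. At most $d\tau(p_{j,l})$ diagonal units lie under $p_{j,l}$. Counting nonzero entries gives
$$
\operatorname{sr}(fzf)\le\sum_{j=1}^m\sum_l\big(d\,\tau(p_{j,l})\big)^2\le m\beta d^2\le d^2/4 .
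$$
This contradicts Proposition 2.1. ∎

## §4. Finite multiplicity abelian subalgebras and Schmidt rank.

**Theorem 4.1.** *For $2\le n\le\infty$, no abelian subalgebra of $\mathcal M=L(F_n)$ has finite multiplicity.*

*Proof.* Suppose that $\xi_1,\dots,\xi_m$ generate $L^2(\mathcal M)$ as a bimodule over an abelian subalgebra $A$. Enlarging $A$, we may assume that it is maximal abelian, hence diffuse. Choose an integer $h\ge2\sqrt m$ and a projection $p\in A$ of trace $1/h$, and write $\mathcal M=M_h\otimes\mathcal P$ with $\mathcal P=p\mathcal Mp$. Since $p$ commutes with $A$, the vectors $\eta_l=p\xi_lp$ generate $L^2(\mathcal P)$ as a bimodule over $B=Ap$.

Identify $B$, with its normalized trace, with $L^\infty[0,1]$. Let $B_t$ be the subalgebra spanned by the indicators of the $2^t$ dyadic intervals of length $2^{-t}$. Every element of $B$ is a bounded strong limit of elements of $\bigcup_tB_t$. So the increasing subspaces
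$$
H_t=\operatorname{span}\{x\eta_ly:\ x,y\in B_t,\ 1\le l\le m\}
$$
have dense union in $L^2(\mathcal P)$. Fix $t$ and $\xi\in M_h\otimes H_t$ with $\|c-\xi\|_2<\epsilon$.

Put $g=2^t$, and take matrix units $(f_{ab})_{a,b=1}^g$ in $\mathcal P$ whose diagonal consists of the minimal projections of $B_t$. Then $\mathcal P=M_g\otimes\mathcal N$, and $\mathcal M=M_d\otimes\mathcal N$ with $d=hg$.

The space $H_t$ is spanned by the vectors $f_{aa}\eta_lf_{bb}$. The only possibly nonzero entry of such a vector is the $(a,b)$ entry of $\eta_l$. Thus all $d^2$ entries of $\xi$ lie in the span of the $mg^2$ entries of $\eta_1,\dots,\eta_m$, and
$$
\operatorname{sr}(\xi)\le mg^2=md^2/h^2\le d^2/4 .
$$
This contradicts Proposition 2.1. ∎

**Remark 4.2.** The same proof applies to every amplification $\mathcal M_s$, $s>0$. Suppose that $\mathcal M_s$ has a maximal abelian subalgebra of multiplicity at most $m$. Choose an integer $h\ge\max(2\sqrt m,1/s)$, and cut this subalgebra by one of its projections of trace $1/(hs)$. The result is a diffuse abelian subalgebra $B$ of multiplicity at most $m$ in $\mathcal P\cong\mathcal M_{1/h}$, which is all that the proof uses. The interpolated free group factors $L(F_r)$, $1<r<\infty$, are amplifications of $L(F_2)$ ([2], [13]), so we also recover [3, Remark 3.7].

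## References

[1] G. W. Anderson, A. Guionnet, O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.

[2] K. Dykema, Interpolated free group factors, *Pacific J. Math.* 163 (1994).

[3] K. Dykema, Two applications of free entropy, *Math. Ann.* 308 (1997). Numbering as in arXiv:funct-an/9605005.

[4] K. Dykema, A. Sinclair, R. Smith, S. White, Generators of II$_1$ factors, arXiv:0706.1953.

[5] L. Ge, Applications of free entropy to finite von Neumann algebras, *Amer. J. Math.* 119 (1997).

[6] L. Ge, S. Popa, On some decomposition properties for factors of type II$_1$, *Duke Math. J.* 94 (1998).

[7] U. Haagerup, S. Thorbjørnsen, Random matrices with complex Gaussian entries, *Expo. Math.* 21 (2003).

[8] D. Hadwin, J. Shen, Free orbit-dimension of finite von Neumann algebras, arXiv:math/0510651.

[9] B. Hayes, 1-bounded entropy and regularity problems in von Neumann algebras, arXiv:1505.06682.

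[10] B. Hayes, D. Jekel, B. Nelson, T. Sinclair, A random matrix approach to absorption in free products, arXiv:1912.11569.

[11] OpenAI, An isomorphism of the free group factors, preprint, 2026.

[12] S. Popa, On derivations into the compacts and some properties of type II$_1$ factors, in *Spectral Theory of Linear Operators and Related Topics*, Birkhäuser, 1984.

[13] F. Rădulescu, Random matrices, amalgamated free products and subfactors of the von Neumann algebra of a free group, of noninteger index, *Invent. Math.* 115 (1994).

[14] J. Shen, Type II$_1$ factors with a single generator, *J. Operator Theory* 62 (2009).

[15] M. B. Ştefan, Infinite multiplicity of abelian subalgebras in free group subfactors, *J. Operator Theory* 71 (2014).

[16] S. J. Szarek, Nets of Grassmann manifold and orthogonal group, in *Proceedings of Research Workshop on Banach Space Theory*, University of Iowa, 1981.

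[17] D. Voiculescu, K. Dykema, A. Nica, *Free Random Variables*, CRM Monograph Series 1, American Mathematical Society, 1992.

[18] D. Voiculescu, Limit laws for random matrices and free products, *Invent. Math.* 104 (1991).

[19] D. Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory III: the absence of Cartan subalgebras, *Geom. Funct. Anal.* 6 (1996).
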